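# Disc potentials of GIT quotients beyond the Fano case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Y. Kim showed that the disc potential of a reduced Lagrangian $L/G\subset X/\!/\mathbb G$ is the semistable part of the potential of $L$. His theorem concerns tori, assumes that $X$ and $X/\!/\mathbb G$ are symplectically Fano, and imposes three conditions on the moduli spaces of discs. We remove these three conditions, allow any compact connected group, and allow both spaces to be semi-Fano. The formula then acquires corrections from sphere bubbles. We prove that on any projective semi-Fano manifold these corrections form a product of series attached to divisors, independent of the Lagrangian. For torus quotients of a Fano manifold in a chamber adjacent to the anticanonical linearization, we give the series in closed form.

## 1. Introduction

### 1.1 Disc potentials

Let $(Y,\omega,J)$ be a smooth projective variety of dimension $n$ with a Kähler form. Let $N\subset Y$ be a closed, connected, oriented, spin Lagrangian. Homology has rational coefficients. Call a rational curve *null* if its Chern number is zero. The pair $(Y,N)$ is *admissible* if:

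* **(P1)** every rational curve has $c_1\ge0$;
* **(P2)** no null curve meets $N$;
* **(P3)** every nonconstant holomorphic disc with boundary on $N$ has Maslov index at least 2.

We recall the definition of the disc count for a class $\beta\in H_2(Y,N)$ of Maslov index 2. By Gromov compactness, (P1)–(P3) persist for curves of area at most $\omega(\beta)$ and almost complex structures $J'$ near $J$. Discs in the class $\beta$ are then simple [La].

For generic $J'$, spheres of Chern number 0 and 1 sweep out sets of real dimension at most $2n-4$ and $2n-2$ respectively [MS]. So stable discs of class $\beta$ through a point $p\in N$ have no sphere components, both for generic $(J',p)$ and along generic paths. Their signed number $n_\beta$ is therefore independent of these choices. Since there is no disc bubbling, it equals the virtual count of [FOOO].

The *disc potential* is
$$W_N=\sum_\beta n_\beta\,y^\beta\in\Lambda(Y,N).$$
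Here $\Lambda(Y,N)$ is the ring of formal sums with finitely many terms below each area bound. The usual potential is obtained by replacing $y^\beta$ with the holonomy along $\partial\beta$ times $T^{\omega(\beta)/2\pi}$.

Now let $G$ be a compact connected group whose complexification $\mathbb G$ acts on a smooth projective variety $X$ with an ample linearization $\mathcal O(1)$. Fix an invariant Kähler form in a positive multiple of its class, with the corresponding moment map $\mu$. Assume that $G$ acts freely on $\mu^{-1}(0)$. Then
$$q:X^{ss}\to M=X/\!/\mathbb G$$
is a principal $\mathbb G$-bundle.

Let $L\subset\mu^{-1}(0)$ be a closed connected invariant Lagrangian such that $K=L/G$ is oriented and spin. Give $L$ the orientation and spin structure induced by $TL\cong q^*TK\oplus\mathfrak g$.

### 1.2 Previous results

Kim [K1, Theorem B] proved that $W_K$ is obtained by keeping those terms of $W_L$ whose discs all lie in $X^{ss}$. He assumes (P3) for $L$, and also that:

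1. $G$, $L$ and $K$ are tori;
2. $J$ is regular;
3. the boundary evaluation maps are submersions;
4. in each Maslov 2 class, either all discs or no discs lie in $X^{ss}$;
5. $c_1>0$ on all rational curves in both $X$ and $M$.

The sequel [K2] lifts potentials to torus bundles, again for regular classes without sphere bubbles.

Lau–Leung–Li [LLL] and Woodward–Xu [WX] give general relations between Floer theory before and after reduction. Their correction terms are defined by a Lagrangian correspondence and by affine vortices, respectively. In [LLL] these terms are evaluated in toric situations.

For toric fibres, the sphere corrections were computed by Chan–Lau–Leung–Tseng [CLLT] in compact semi-Fano toric manifolds, and by Chan–Cho–Lau–Tseng [CCLT] in toric Calabi–Yau manifolds. I know of no earlier result determining the structure of these corrections for general Lagrangians in non-toric semi-Fano manifolds.

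### 1.3 New results

Let $B_1,\dots,B_r$ be the divisorial components of $X\setminus X^{ss}$. A class $\beta\in H_2(X,L)$ with all $\beta\cdot B_i=0$ determines a class $\bar\beta\in H_2(M,K)$ of the same area (Lemma 2.3). Define
$$\operatorname{Red}(y^\beta)=\begin{cases}y^{\bar\beta}&\text{if }\beta\cdot B_i=0\text{ for all }i,\\0&\text{otherwise.}\end{cases}$$

Suppose $Y$ satisfies (P1). The union $Z_E$ of the null curves of area at most $E$ is a proper closed subvariety. A *null divisor* is a prime divisor contained in some $Z_E$. In §4 we attach to each null divisor $D$ a series
$$f_D=1+\sum_{d\neq0}c_{D,d}\,y^d,\qquad c_{D,d}\in\mathbb Z,$$
where $d$ runs over sums of classes of null curves. It depends only on $(Y,D)$. If $D\not\subset Z_E$, it has no nonconstant term of area at most $E$. For admissible $(Y,N)$, put
$$\Psi_Y(y^\beta)=y^\beta\prod_Df_D^{\,\beta\cdot D}.$$
This is an automorphism of $\Lambda(Y,N)$, because $\Psi_Y-\mathrm{id}$ raises area by at least a fixed positive amount.

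**Theorem A (main theorem).** *Suppose that $(X,L)$ is admissible and that $(M,K)$ satisfies (P1) and (P2). Then $(M,K)$ is admissible, and*
$$W_K=\Psi_M\circ\operatorname{Red}\circ\Psi_X^{-1}(W_L).$$
*In particular, $W_K=\operatorname{Red}(W_L)$ if neither $X$ nor $M$ has a null divisor.*

Thus hypotheses 1–4 are removed, and hypothesis 5 is weakened to (P1) and (P2). The test for keeping a term is now purely homological. The correction $\Psi_M$ cannot be omitted (§6).

Theorem A follows from the next two results. Let $\mathcal M(Y,N;p)$ be the set of $J$-holomorphic Maslov 2 discs $u:(\mathbb D,\partial\mathbb D)\to(Y,N)$ with $u(1)=p$, modulo $\operatorname{Aut}(\mathbb D,1)$. A regular, that is, transversely cut out, element has a sign $\epsilon(u)$.

**Theorem B.** *Assume none of (P1)–(P3). For almost every $p\in L$, all elements of $\mathcal M(X,L;p)$ and $\mathcal M(M,K;q(p))$ are regular, and $u\mapsto q\circ u$ is a sign-preserving bijection*
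$$\{u\in\mathcal M(X,L;p):[u]\cdot B_i=0\text{ for all }i\}\longrightarrow\mathcal M(M,K;q(p)).$$

**Theorem C.** *Let $(Y,N)$ be admissible. For almost every $p\in N$, the set $\mathcal M(Y,N;p)$ is regular and finite below each area bound, and*
$$W_N=\Psi_Y\Big(\sum_{u\in\mathcal M(Y,N;p)}\epsilon(u)\,y^{[u]}\Big).$$

Finally, we compute the series in a natural range of cases. For a semiprojective toric Calabi–Yau manifold with toric divisors $D_j$, set
$$g_j(Q)=\sum_d\frac{(-1)^{D_j\cdot d}\,(-D_j\cdot d-1)!}{\prod_{l\ne j}(D_l\cdot d)!}\,Q^d.$$
The sum is over effective curve classes with $D_j\cdot d<0$ and $D_l\cdot d\ge0$ for $l\neq j$. Let $Q(y)$ be the inverse of the mirror map
$$y^d=Q^d\exp\Big(-\sum_j(D_j\cdot d)\,g_j(Q)\Big).$$

**Theorem D.** *Let $X$ be Fano, let $G$ be a torus, and let $L$ satisfy (P3). Suppose that $X^{ss}\subset X^{ss}(-K_X)$ and $L\subset X^s(-K_X)$, for the canonical linearization of $-K_X$. Then $(M,K)$ is admissible and*
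$$W_K=\sum_{\beta:\ \beta\cdot B_i=0\ \forall i}n_\beta\;y^{\bar\beta}\prod_Df_D^{\,\bar\beta\cdot D}.$$
*The series $f_D$ is obtained as follows. Let $\pi:M\to X/\!/_{-K_X}\mathbb G$ be the natural map, and take the closed orbit over the image of a very general point of $D$. Let $H$ be its stabilizer, $V$ its slice representation, and $\theta$ the character of $H$ on the fibre of $\mathcal O(1)$. Then $Y_D=V/\!/_\theta H$ is a semiprojective toric Calabi–Yau manifold and a local model for $M$, in which $D$ corresponds to a toric divisor $D_j$. With classes pushed forward to $M$,*
$$f_D=\exp g_j(Q(y)).$$

Neither $X$, $M$ nor $L$ need be toric in Theorem D. When there are spheres of negative Chern number, only Theorem B applies.

## 2. Discs through a general point

This section adapts the theory of free rational curves [Ko, II.3] to discs. It uses no positivity assumption. Call a subset of $Y$ *thin* if it lies in a countable union of locally closed complex submanifolds of codimension at least 2.

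**Lemma 2.1.** *Let $s$ be a smooth Fredholm section of a Hilbert bundle over a separable Hilbert manifold, possibly finite-dimensional. Let $e$ be a smooth map from that manifold to a finite-dimensional manifold. For almost every value $p$, the map $de|_{\ker Ds(x)}$ is surjective at every $x\in s^{-1}(0)\cap e^{-1}(p)$.*

*Proof.* Near a zero $x_0$, trivialize the bundle and project $s$ to the image of $Ds(x_0)$. The zero set of this projection is a manifold $S$ of dimension $\dim\ker Ds(x_0)$. It contains each nearby zero $x$ of $s$, and $\ker Ds(x)\subset T_xS$.

For each $k$, the zeros with $k$-dimensional kernel are covered by countably many such manifolds of dimension $k$. At these zeros $\ker Ds(x)=T_xS$. Apply Sard's theorem to the maps $e|_S$. ∎

**Lemma 2.2.** *Fix a thin set and countably many locally closed smooth complex hypersurfaces in $Y$. For almost every $p\in N$, each $u\in\mathcal M(Y,N;p)$ is regular and immersed, and its interior misses the thin set and is transverse to the hypersurfaces.*

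*Proof.* The pair $(u^*TY,u^*TN)$ splits holomorphically into line bundle pairs, with Maslov indices $\kappa_1,\dots,\kappa_n$ [Oh]. A summand of index $\kappa$ has a space of holomorphic sections of real dimension $\max(\kappa+1,0)$, and it has no cokernel if $\kappa\ge-1$.

Apply Lemma 2.1 to $\bar\partial$ and evaluation at $1$. For almost every $p$, every disc through $p$ has all $\kappa_i\ge0$. Call such a disc *free*.

For a free disc of Maslov index 2, $du$ is a nonzero map from the index 2 pair $(T\mathbb D,T\partial\mathbb D)$. Hence some $\kappa_i\geq 2$. So the indices are $(2,0,\dots,0)$, and $du$ is an isomorphism onto the first summand. Thus $u$ is immersed and is a regular element of $\mathcal M(Y,N;p)$.

Up to reparametrization, the free Maslov 2 discs are covered by countably many families $U:\mathbb D\times B\to Y$, where $B\subset\mathbb R^{n-1}$ is a slice to the action of $\operatorname{Aut}(\mathbb D)$. Holomorphic sections of the index 0 summands are real constants. Therefore
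$$\partial_zU,\ \partial_{b_1}U,\dots,\partial_{b_{n-1}}U$$
is a *complex* basis of $TY$ at every point.

Let $C$ be one of the given complex submanifolds. Suppose that $U(z,b)\in C$, and that either $\operatorname{codim}C\ge2$ or $\partial_zU\in TC$. Then some nonzero complex covector kills both $TC$ and $\partial_zU$. It cannot kill every $\partial_{b_i}U$. So $dU^{-1}(TC)$ does not project onto $T_bB$.

By Lemma 2.1, the parameters $b$ for which this happens form a set $B_0$ of measure zero. Then $U(\partial\mathbb D\times B_0)$ has measure zero in $N$. ∎

**Lemma 2.3.** *If $\beta\in H_2(X,L)$ has all $\beta\cdot B_i=0$, then it is the image of some $\alpha\in H_2(X^{ss},L)$. The class $\bar\beta=q_*\alpha$ is independent of $\alpha$ and has the same area as $\beta$.*

*Proof.* By duality, intersection with the $B_i$ identifies $H_2(X,X^{ss})$ with $\mathbb Q^r$. This gives $\alpha$.

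By Kirwan surjectivity [Ki], $H_2(M)\to H_2^G(X)$ is injective. Since $H_*^G(L)=H_*(K)$, the four lemma shows that $H_2(M,K)\to H_2^G(X,L)$ is injective. It sends $q_*\alpha$ to the image of $\beta$, which proves independence of $\alpha$.

Finally, $X^{ss}$ retracts fibrewise onto $\mu^{-1}(0)$, where $\omega=q^*\omega_M$. So the areas agree. ∎

**Proof of Theorem B.** Apply Lemma 2.2 to $(M,K)$, and also to $(X,L)$ with the non-divisorial components of $X\setminus X^{ss}$ as the thin set. For almost every $p$, positivity of intersections then shows that $u\in\mathcal M(X,L;p)$ lies in $X^{ss}$ if and only if all $[u]\cdot B_i$ vanish.

Every holomorphic disc $v$ in $(M,K)$ with $v(1)=q(p)$ has a holomorphic lift to $(X^{ss},L)$ [K1, Proposition 3.8]. After translation by $G$, the lift $u$ satisfies $u(1)=p$. Two lifts differ by a holomorphic map $(\mathbb D,\partial\mathbb D)\to(\mathbb G,G)$. By reflection this extends to a map from $\mathbb P^1$ to the affine variety $\mathbb G$, so it is constant. Hence $u$ is unique.

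As in [K1], there is an exact sequence of bundle pairs
$$0\to(\mathfrak g_{\mathbb C},\mathfrak g)\to(u^*TX,u^*TL)\to(v^*TM,v^*TK)\to0.$$
The first pair is trivial. It has Maslov index zero and no cokernel, and evaluation identifies its oriented kernel with $\mathfrak g$. With the product spin structure, $u$ and $v$ therefore have the same Maslov index and the same sign. ∎

## 3. Bubbles at a general point of a divisor cannot be smoothed

The next proposition makes the sphere corrections local. Its proof uses Drinfeld's finite-dimensional model of arc spaces [Dr]. The last step is in the spirit of the wedge arguments for the Nash problem [dFD].

**Proposition 3.1.** *Let $D\subset Y$ be a prime divisor. There is a thin set $D^{\rm bad}\subset D$, containing $\operatorname{Sing}D$, with the following property. Let $u$ be a holomorphic germ transverse to $D$ at $u(0)\in D\setminus D^{\rm bad}$. Then no sequence of holomorphic discs $v_k$ Gromov converges near $0$ to $u$ with a nonconstant sphere tree of total Chern number $\le0$ attached at $0$.*

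*Proof.* Embed $Y\subset\mathbb P^{n+c}$ with $c\geq1$, and let $\hat Y$ be its affine cone. Cover $Y$ by finitely many sets $\{\delta\ne0\}$ of the following kind. We have $c$ homogeneous polynomials $F=(F_1,\dots,F_c)$ of degree at least 3 vanishing on $\hat Y$. The matrix $A$ is their Jacobian with respect to $c$ chosen coordinates, and $\delta=\det A$. Near any point of $\hat Y\cap\{\delta\ne0\}$, the equations $F=0$ define $\hat Y$.

It suffices to treat one such set containing $u(0)$, and one value $m>0$ of the degree of the tree. Put $e=m\deg\delta\ge2m$.

*Step 1: a finite-dimensional model.* Let $\mathcal P$ be the affine variety of pairs $\tau=(P,\gamma)$ such that $P\in\mathbb C[z]$ is monic of degree $e$, $\gamma\in\mathbb C[z]^{n+c+1}$ has degree less than $3e$, and
$$P\mid\delta(\gamma),\qquad P^3\mid F(\gamma).$$
Consider two disjoint subsets of $\mathcal P$:

* the Zariski open set $\mathcal P^\circ$ where $\gamma$ is nonzero at every root of $P$;
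* the locally closed set $\mathcal Q$ where $P=z^e$ and $\gamma=z^m\gamma'$, with $\delta(\gamma'(0))\ne0$, with $[\gamma'(0)]$ a smooth point of $D$, and with $[\gamma']$ not tangent to $D$ there.

Write $F(\gamma)=P^3a$ and $\delta(\gamma)=Pb$. For $h\in\mathbb C^c$, put
$$\Gamma=\gamma+P^2\operatorname{adj}(A(\gamma))\,h,$$
where the correction is made in the $c$ chosen coordinates. Taylor expansion gives
$$F(\Gamma)=P^3(a+bh+PR),$$
with $R$ polynomial in $(z,\tau,h)$.

At $z=0$ and $\tau_0\in\mathcal Q$ we have $P=0$ and $b\neq0$. The implicit function theorem gives a holomorphic solution $h(z,\tau)$ of $a+bh+PR=0$, for $|z|\le\rho$ and $\tau$ in a neighbourhood $O\subset\mathcal P$ of $\tau_0$.

Shrink $\rho$ and $O$. For small $z\neq0$, the point $\Gamma(z,\tau_0)$ lies in $\hat Y\cap\{\delta\ne0\}$. By the identity theorem, all the arcs $\Gamma(\cdot,\tau)$ lie in $\hat Y$. Moreover $\delta(\Gamma)=P\,(b+O(P))$ is $P$ times a unit, and $\Gamma\equiv\gamma \bmod P^2$. Consequently:

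* for $\tau\in O\cap\mathcal P^\circ$, the arc $\Gamma(\cdot,\tau)$ never vanishes and defines a disc in $Y$;
* for $\tau\in O\cap\mathcal Q$, the disc $u_\tau=[z^{-m}\Gamma(\cdot,\tau)]$ is transverse to $D$ at $0$.

We may assume that all boundary loops and all discs $u_\tau$ lie in one coordinate ball of $Y$. Discs of the first kind then have a class $d(\tau)\in H_2(Y)$, which is locally constant in $\tau$.

Let $\mathcal C\subset O$ be the union of the irreducible components that meet $\mathcal P^\circ$ and have $c_1(d(\tau))\le0$ there. Countably many sets $O$ cover $\mathcal Q$. Let $D^{\rm bad}$ consist of $\operatorname{Sing}D$ and the points $u_\tau(0)$ with $\tau\in\mathcal C\cap\mathcal Q$, for all these $O$.

*Step 2: a smoothing forces $u(0)\in D^{\rm bad}$.* Suppose $v_k$ converges to $u$ with a tree of class $d$ and degree $m$, where $c_1(d)\le0$.

Choose a linear form $\lambda$ that is nonzero at $u(0)$, and lift $u$ to $\hat u$ with $\lambda(\hat u)=1$. On a small disc, $v_k$ meets $\{\lambda=0\}$ in $m$ points, counted with multiplicity, which tend to $0$. Lift $v_k$ to the nowhere vanishing map $\gamma_k$ for which $\lambda(\gamma_k)$ is the monic polynomial with these roots. By the maximum principle, $\gamma_k\to z^m\hat u$ uniformly.

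By Weierstrass preparation, $\delta(\gamma_k)$ is a monic polynomial $P_k\to z^e$ times a unit bounded away from zero. Weierstrass division gives points
$$\tau_k=(P_k,\ \gamma_k\bmod P_k^3)\in\mathcal P^\circ.$$
They converge to some $\tau_\infty\in\mathcal Q$. Take one of the sets $O$ containing $\tau_\infty$. Then $u_{\tau_\infty}(0)=u(0)$.

Near $z=0$, uniformly in $k$,
$$|\Gamma(z,\tau_k)-\gamma_k(z)|\le C|P_k(z)|^2\le C'|\gamma_k(z)|^2.$$
On a sufficiently small fixed disc, $|\gamma_k|$ is small for large $k$. There the maps $[\Gamma(\cdot,\tau_k)]$ and $v_k$ are uniformly close. Outside that disc, $[\Gamma(\cdot,\tau_k)]$ converges to $u_{\tau_\infty}$. So $d(\tau_k)=d$ for large $k$, and $\tau_\infty\in\mathcal C\cap\mathcal Q$.

*Step 3: $D^{\rm bad}$ is thin.* Resolve each component of $\mathcal C$ so that the preimage of $\mathcal C\setminus\mathcal P^\circ$ is a simple normal crossing divisor, and the preimage of $\mathcal Q$ is a union of its components. If $D^{\rm bad}$ is not thin, then $\tau\mapsto u_\tau(0)$ has rank $n-1$ at a general point of one of these components.

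Slicing at that point gives a holomorphic family $\tau(b,s)\in\mathcal C$, for small $(b,s)\in\mathbb C^{n-1}\times\mathbb C$, such that:

* $\tau(b,s)\in\mathcal P^\circ$ for $s\ne0$;
* $\tau(b,0)\in\mathcal Q$;
* $b\mapsto u_{\tau(b,0)}(0)$ is a chart on $D$.

The map $V(z,b,s)=[\Gamma(z,\tau(b,s))]$ is holomorphic away from $\{z=s=0\}$. Its restriction to $s=0$ extends to $V_0(z,b)=u_{\tau(b,0)}(z)$. By transversality, $V_0$ is a local biholomorphism after shrinking the domain.

For small $s\neq0$, the Jacobian
$$\partial_zV\wedge\partial_{b_1}V\wedge\dots\wedge\partial_{b_{n-1}}V$$
is a holomorphic section of $V^*\det TY$ on each $z$-disc. On the boundary it is close to the nowhere vanishing Jacobian of $V_0$. Its number of zeros is therefore $c_1(d(\tau))\le0$, so it has none.

Hence, away from $\{z=s=0\}$, there is a unique holomorphic vector field $\xi$ in the $(z,b)$ directions with $\partial_sV=dV(\xi)$. By Hartogs' theorem, $\xi$ extends across this codimension 2 set.

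Let $\psi(z,b,s)$ be the point where the flow line of $\partial_s-\xi$ meets $\{s=0\}$. The map $V$ is constant on flow lines, so $V=V_0\circ\psi$ on a dense open set. Thus $V$ extends holomorphically across the origin.

Now take a linear form $\lambda$ that is nonzero at $V_0(0,0)$. By Hurwitz's theorem, $\lambda(\Gamma(\cdot,\tau(0,s)))$ has $m>0$ zeros tending to $0$ as $s\to0$. At these zeros $V$ lies in $\{\lambda=0\}$. This contradicts the continuity of $V$ at the origin. ∎

## 4. Sphere corrections

Assume (P1), fix an area bound $E$, and write $Z=Z_E$. Let $\mathcal D$ be the finite set of sums of null curve classes with area at most $E$, including $0$.

We use the usual degree theory for Fredholm maps, in the following form. Let $F$ be a smooth index 0 Fredholm map, with oriented determinant line, from a separable Hilbert manifold to a Hilbert space. Fix an open ball in the target. The *limit set* consists of the limits in this ball of sequences $F(x_k)$ where $(x_k)$ has no convergent subsequence.

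Suppose the limit set is covered by the images of countably many smooth Fredholm maps of index at most $-2$. By Sard–Smale, generic points and generic paths avoid it. So the signed count of $F^{-1}(h)$ is the same for all regular values $h$ in the ball outside the limit set. This *degree* is invariant under homotopies whose limit set is similarly covered by maps of index at most $-1$.

### 4.1 Definition of $f_D$

Let $D$ be a divisorial component of $Z$. A point of $D$ is *good* if it lies outside $\operatorname{Sing}Z\cup D^{\rm bad}$. Let $\Delta$ be the closed unit disc and $A=\{1/2\le|z|\le1\}$.

A *test disc* consists of a holomorphic chart $U\subset Y$, identified with an open subset of $\mathbb C^n$, and a map $a$ into $U$ that is holomorphic near $\Delta$. We require that $a^{-1}(Z)=\{0\}$ and that $a$ be transverse to $D$ at a good point.

A map $v:\Delta\to Y$ close to $a$ on $A$ has a class $d(v)=[v]-[a]\in H_2(Y)$, defined by joining the boundaries with a short cylinder.

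**Lemma 4.1.** *The following holds for small $\varepsilon>0$. Let $J_k\to J$, and let $v_k$ be $J_k$-holomorphic on the interior of $\Delta$, with*
$$|v_k-a|\le\varepsilon\text{ on }A,\qquad c_1(d(v_k))\le0,\qquad\omega(d(v_k))\le E.\tag{1}$$
*Then a subsequence Gromov converges in the interior to a holomorphic map into $U$ close to $a$, possibly with trees of null spheres attached in $|z|<1/4$. In particular, $d(v_k)\in\mathcal D$ for large $k$. One $\varepsilon$ works for any compact family of test discs.*

*Proof.* The conditions (1) bound the energy on compact subsets of the interior, so Gromov compactness applies.

First take $J$-holomorphic maps satisfying (1) with $\varepsilon=\varepsilon_k\to0$. By unique continuation, the main component of a limit is $a$. The bubbles have total Chern number at most $0$, so they are null by (P1). They lie in $Z$ and are therefore attached at $0$. Proposition 3.1 excludes them.

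Thus, for small fixed $\varepsilon$, every $J$-holomorphic map satisfying (1) is uniformly close to $a$. It lies in $U$, has class $0$, and meets $Z$ only in $|z|<1/4$. The same argument applies when $a$ varies in a compact family.

For the given sequence, the main component of a limit again satisfies (1), by (P1). So it has class $0$. The bubbles are therefore null and are attached in $|z|<1/4$. ∎

Choose a neighbourhood $\mathcal N$ of $Z$ whose closure misses the closed $\varepsilon$-neighbourhood of $a(A)$. From now on, $J'$ is sufficiently close to $J$, equals $J$ outside $\mathcal N$, and is generic subject to these conditions.

All $J'$-spheres of Chern number zero and area at most $E$ lie in $\mathcal N$. The simple ones are therefore regular [MS], and their one-pointed moduli spaces have dimension $2n-4$.

For $d\in\mathcal D$, let $\mathcal X_d$ be the space of $J'$-holomorphic maps $v\in W^{3,2}(\Delta,Y)$ with $\sup_A|v-a|<\varepsilon$ and $d(v)=d$. No boundary condition is imposed. By unique continuation for the adjoint operator, $\mathcal X_d$ is a Hilbert manifold, and evaluation at any interior point is a submersion.

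Let $\mathcal H=W^{5/2,2}(S^1,\mathbb C^n)=\mathcal H_+\oplus\mathcal H_-$ be the splitting into nonnegative and negative Fourier modes. Write $v_\pm$ for the components of $v|_{\partial\Delta}$.

Since $v$ is holomorphic on $A$, the component $v_-$ is determined by a Cauchy integral over $|z|=3/4$. It vanishes for holomorphic maps $\Delta\to U$. Lemma 4.1 therefore gives
$$\sup_{v\in\mathcal X_d}\Big(\|v_-\|_{\mathcal H}+\sup_A|v_-|\Big)\longrightarrow0\qquad\text{as }J'\to J.\tag{2}$$

Consider the map
$$F:\mathcal X_d\to\mathcal H_+,\qquad F(v)=v_+-a.$$
We take its degree over a ball about $0$ whose elements have sup norm less than $\varepsilon/2$.

*Index and orientation.* Since $c_1(d)=0$, the trivialization of $v^*TY$ over $A$ extends over $\Delta$. The extension is unique up to homotopy, because $\pi_2(GL_n(\mathbb C))=0$. In this trivialization the linearized operator is $\bar\partial+R$, where $R$ has order zero and is supported in $|z|\le1/2$.

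The operators $\xi\mapsto(\bar\partial\xi+sR\xi,\ \xi_+)$, for $0\le s\le1$, are compact perturbations of the isomorphism at $s=0$. So $F$ is Fredholm of index 0, and this path orients its determinant line. Also, the derivative of $v\mapsto v_-$ is compact, by the Cauchy integral formula.

*The limit set.* Suppose $F(v_k)$ converges to $h$ in the ball. By (2), $|v_k-a|\le3\varepsilon/4$ on $A$. A subsequence of $(v_k)_-$ converges in $\mathcal H$, so the maps converge in $W^{3,2}$ near $\partial\Delta$.

Let $v$ be the main component of a Gromov limit. The bubbles have nonnegative Chern numbers, so $v$ satisfies (1). Lemma 4.1 gives $v\in\mathcal X_{d'}$ for some $d'\in\mathcal D$, and $h=v_+-a$. If no subsequence converges in $\mathcal X_d$, then $v$ meets a simple $J'$-sphere of Chern number zero and area at most $E$.

Pairs consisting of a disc and such a sphere, with a chosen intersection point, form a manifold because evaluation is a submersion. Its projection to $\mathcal X_{d'}$ is Fredholm of index
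$$2+(2n-4)-2n=-2.$$
Hence $F$ has a degree, and we set $c_{D,d}=\deg F\in\mathbb Z$.

*Independence of choices.* The same argument with one parameter shows that the degree is constant along generic paths of $J'$ and along paths of test discs. By (2), shrinking $\varepsilon$ or $\mathcal N$ does not change it.

The good points of $D$ form a path-connected set. Indeed, they are obtained from a connected manifold by removing a subset of countably many submanifolds of real codimension at least 2. At a given point, the germs of charts and of transverse discs also form connected spaces. After rescaling $a(z)$ to $a(\rho z)$, any two test discs can thus be joined.

So $c_{D,d}$ depends only on $(Y,D,d)$. The form $\omega$ and the bound $E$ served only to control energy.

For $d=0$ there is no bubbling, and we may deform $J'$ to $J$. Then $F(v)=v-a$, so $c_{D,0}=1$. If $D\not\subset Z_{E'}$ for some $E'<E$, choose a test disc missing $Z_{E'}$. Lemma 4.1 then shows that $c_{D,d}=0$ for $0<\omega(d)\le E'$. This defines $f_D$ with the properties stated in §1.3.

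### 4.2 Proof of Theorem C

*Step 1: stable discs through a general point.* Rational curves with $c_1\le1$ are not free, so they lie in countably many proper subvarieties [Ko, II.3.11]. These meet the totally real submanifold $N$ in a set of measure zero. Choose $p$ outside this set.

By Lemma 2.2, we may also assume that every $u\in\mathcal M(Y,N;p)$ is regular and meets each $Z_E$ only transversely, at good points.

By (P1)–(P3), a stable $J$-disc of Maslov index 2 through $p$ is an element $u\in\mathcal M(Y,N;p)$ with null trees attached. If it is a limit of smooth $J$-discs, Proposition 3.1 shows that there are no trees. Regular elements are isolated, so $\mathcal M(Y,N;p)$ is finite below each area bound.

Fix $E$. For $J'$ near $J$, every Maslov 2 disc through $p$ of area at most $E$ is Gromov close to one of these finitely many $u$, with trees attached.

Fix one such $u$. Let it meet $Z$ at $z_1,\dots,z_k$, in divisors $D_1,\dots,D_k$, with repetitions allowed. It suffices to show that, up to area $E$, the $J'$-discs near $u$ contribute
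$$\epsilon(u)\,y^{[u]}\prod_{j=1}^kf_{D_j}.\tag{3}$$

*Step 2: the outer problem.* Choose small disjoint discs $\Delta_j$ about the $z_j$ such that $a_j=u|_{\Delta_j}$ is a test disc. Let $\Sigma$ be the complement of their interiors in $\mathbb D$.

Choose an interior point $z_*\in\Sigma$ and a local complex hypersurface $S$ transverse to $u$ at $z_*$. The conditions
$$w(1)=p,\qquad w(z_*)\in S\tag{4}$$
impose the point constraint and fix the parametrization. With the linearization of (4), the operator $D_u$ on $\mathbb D$ is invertible.

Let $\mathcal O$ be the space of $J$-holomorphic maps $w:\Sigma\to Y$ that are $W^{3,2}$-close to $u|_\Sigma$, map $\partial\mathbb D$ to $N$, and satisfy (4). It is a manifold, since the linearized equation on $\Sigma$ can be solved by extending the right-hand side to $\mathbb D$.

Take boundary values on the circles $\partial\Delta_j$. We claim that $\xi\mapsto\xi_-$ is an isomorphism $T_u\mathcal O\to\mathcal H_-^k$.

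An element of its kernel extends holomorphically over the $\Delta_j$ to an element of $\ker D_u=0$. For surjectivity, extend $\eta\in\mathcal H_-^k$ holomorphically outside the $\Delta_j$, and multiply by a cutoff $\chi$ equal to 1 near their boundaries. Extend $D_u(\chi\eta)$ by zero over the $\Delta_j$, and solve $D_u\xi=-D_u(\chi\eta)$ on $\mathbb D$. Then $\xi+\chi\eta\in T_u\mathcal O$ has negative part $\eta$.

By the inverse function theorem, after shrinking $\mathcal O$ its boundary values form a graph
$$w_+=g(w_-),\qquad g(0)=(a_1,\dots,a_k).$$

Shrink $\mathcal N$ so that its closure misses $N$ and the images of all maps in $\mathcal O$, for each of the finitely many $u$. A generic $J'$ equal to $J$ outside $\mathcal N$ still computes the numbers $n_\beta$ of area at most $E$. Indeed, discs meeting $\mathcal N$ are simple, so they are generically regular and miss the Chern-zero spheres. Discs missing $\mathcal N$ are $J$-holomorphic and already regular.

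*Step 3: decoupling.* For $d_1,\dots,d_k\in\mathcal D$ and $0\le t\le1$, define
$$F_t:\mathcal X_{d_1}\times\dots\times\mathcal X_{d_k}\to\mathcal H_+^k,\qquad F_t(v)=v_+-g(t\,v_-).$$
By (2), $F_t$ is defined and uniformly close to $F_0$. The difference $dF_t-dF_0$ is compact, so $F_t$ is an oriented Fredholm homotopy.

The limit set analysis of §4.1 applies to this homotopy. If $F_t(v)$ converges along a sequence, then $t$ and $v_-$ converge along a subsequence, and hence so does $v_+$. The parameter $t$ raises the index of the bubbling configurations from $-2$ to $-1$. Since $F_0$ is the product of the local maps,
$$\deg F_1=\deg F_0=\prod_jc_{D_j,d_j}.\tag{5}$$

A zero of $F_1$ has the same boundary values as a unique element of $\mathcal O$. The two glue to a $J'$-holomorphic disc of class $[u]+\sum d_j$ satisfying (4). By Lemma 4.1 and (2), these discs converge to $u$ on $\Sigma$ as $J'\to J$.

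Conversely, a $J'$-disc Gromov close to $u$ with trees has a unique parametrization that satisfies (4) and is close to $u$ on $\Sigma$. Its restrictions to the $\Delta_j$ give a zero of $F_1$.

Thus the zeros of $F_1$, over all $(d_j)$ with $\omega([u]+\sum d_j)\le E$, are exactly the discs to be counted. By the choice of $J'$, the value $0$ is regular and lies outside the limit set.

*Step 4: signs.* Let $w$ be the disc glued from a zero $v$. Since each $c_1(d_j)=0$, we can identify the bundle pairs of $w$ and $u$. Choose the identification close to the identity over $\Sigma$, compatible with (4), and given by the charts on the annuli.

Let $D_s$ be the linear path from $D_u$ to $D_w$. Spin orientations vary continuously with the operator [FOOO]. So $\epsilon(w)/\epsilon(u)$ records whether transport along $D_s$ preserves the tautological orientations of the determinant lines at its two invertible ends.

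Over $\Sigma$, each $D_s$ is close to $D_u$, so the outer variables can be eliminated as in Step 2. This identifies $\det D_s$, continuously in $s$, with the determinant line of
$$\bigoplus_j\ker(D_s|_{\Delta_j})\to\mathcal H_+^k,\qquad\xi\mapsto\xi_+-\ell_s\xi_-,$$
where $\ell_s$ is a continuous family of bounded operators.

Orient these lines using the homotopy $\xi_+-t\ell_s\xi_-$ and the convention of §4.1. This orientation is continuous in $s$. At $s=0$ we have $\xi_-=0$, and the operator is the positively oriented isomorphism $\xi\mapsto\xi_+$. At $s=1$ it is $dF_1(v)$. Therefore
$$\epsilon(w)=\epsilon(u)\operatorname{sign}dF_1(v).$$
Summing (5) over all $(d_j)$ gives (3). ∎

## 5. Proofs of Theorems A and D

**Proof of Theorem A.** Discs in $(M,K)$ lift to $(X,L)$ with the same Maslov index, so $K$ satisfies (P3). Choose $p\in L$ such that Theorem B holds at $p$, and Theorem C holds at both $p$ and $q(p)$. Then
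$$\Psi_M^{-1}(W_K)=\sum_{v\in\mathcal M(M,K;q(p))}\epsilon(v)\,y^{[v]}=\operatorname{Red}\sum_{u\in\mathcal M(X,L;p)}\epsilon(u)\,y^{[u]}=\operatorname{Red}\Psi_X^{-1}(W_L).\qquad∎$$

Under Kim's hypotheses, both automorphisms $\Psi$ are the identity. An effective class whose discs all lie in $X^{ss}$ has all $\beta\cdot B_i=0$. If a class has all $\beta\cdot B_i=0$ and none of its discs lies in $X^{ss}$, then $n_\beta=0$ by Lemma 2.2. So Theorem A specializes to his formula.

**Proof of Theorem D.** Put $M_0=X/\!/_{-K_X}\mathbb G$. The bundle $-K_X$ descends to $-K_M$, so a multiple of $-K_M$ is the pullback under $\pi$ of an ample bundle. This gives (P1), and shows that the null curves are the rational curves contracted by $\pi$.

The fibre of $\pi$ over the image of a $(-K_X)$-stable point is a single point. This gives (P2). Since $\Psi_X=\mathrm{id}$, the formula for $W_K$ follows from Theorem A.

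*The local model.* By the Hilbert–Mumford criterion, points of $X^{ss}$ are $\mathcal O(1)$-stable relative to $M_0$. So $M$ is open in the relative GIT quotient of $X^{ss}(-K_X)\to M_0$. Being compact, it is the whole relative quotient.

By Luna's slice theorem [Lu], the map $X^{ss}(-K_X)\to M_0$ is, analytically locally on $M_0$, the map $\mathbb G\times_HV\to V/\!/H$. Near the closed orbit, $\mathcal O(1)$ is the bundle given by $\theta$. Hence $\pi$ is locally isomorphic to
$$Y_D=V/\!/_\theta H\longrightarrow V/\!/H$$
over a neighbourhood of the vertex.

As $H$ is diagonalizable, $Y_D$ is a semiprojective toric variety. It is smooth near the central fibre, hence everywhere by scaling. It retracts onto the central fibre, which defines the map $H_2(Y_D)\to H_2(M)$.

The group $H$ acts on $\det V$ as it does on the fibre of $-K_X$ at the closed orbit. This character has finite order, by semistability. So $K_{Y_D}$ is torsion. The Picard group of a smooth toric variety with a fixed point is torsion-free, so $K_{Y_D}$ is trivial.

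Near the chosen point, $D$ is a component of the locus covered by compact rational curves in $Y_D$. That locus is torus-invariant, so $D$ corresponds to a toric divisor $D_j$.

*The series.* By Lemma 4.1, the discs defining $c_{D,d}$ stay near a small test disc and the fibres of $\pi$ through it. So $f_D$ is the pushforward of the series $f_{D_j}$ constructed in $Y_D$.

The noncompactness of $Y_D$ does not affect §4. We perturb $J$ only in a large compact set. Since $Y_D$ is proper over an affine variety, the maximum principle confines all the relevant curves to a fixed compact set. Proposition 3.1 is applied in a smooth projective compactification.

Now apply §4.2 to a toric fibre in $Y_D$. By [CO], the Maslov 2 discs through a point are the basic discs. There is one for each toric divisor, it has sign $+1$, and it meets that divisor once and misses the others. Their classes $\beta_l$ have distinct boundaries. Hence
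$$f_{D_j}=\sum_dn_{\beta_j+d}\,y^d.$$
The open mirror theorem for semiprojective toric Calabi–Yau manifolds [CCLT, Theorem 1.4] states that this sum equals $\exp g_j(Q(y))$. ∎

## 6. Examples

**The correction is necessary.** Let $k\geq2$. Let $X=\mathbb P_{\mathbb P^k}(\mathcal O\oplus\mathcal O(k))$ be the toric Fano manifold with rays
$$e_1,\dots,e_k,\qquad\pm e_{k+1},\qquad w=-e_1-\dots-e_k+ke_{k+1}.$$
Use the anticanonical polarization and the circle generated by $-w$. Its moment map has critical values $-2k$, $0$ and $1$.

At a rational level in $(0,1)$ the action is free, and the quotient is $M=\mathbb P_{\mathbb P^{k-1}}(\mathcal O\oplus\mathcal O(k))$. The only unstable divisor is that of $w$. The negative section $D_0\subset M$ is null. Its slice weights are $(1,\dots,1,-k)$, so its local model is $K_{\mathbb P^{k-1}}$.

For a toric fibre, Theorem D gives
$$W_K=y^{\beta_1}+\dots+y^{\beta_k}+y^{\beta_\infty}+f\,y^{\beta_0}.$$
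Here $\beta_0$ and $\beta_\infty$ are the basic classes meeting the two sections. If $\ell$ is the class of a line in $D_0$, then
$$f=1+y^\ell\quad(k=2),\qquad f=1-2y^\ell+5y^{2\ell}-32y^{3\ell}+\cdots\quad(k=3).$$
This agrees with [A] and [CLLT]. The uncorrected semistable potential would have $f=1$.

**Non-toric Lagrangians.** Give the same $M$ a $U(k)\times S^1$-invariant Kähler form, and let $N\subset\mathbb P^{k-1}$ be any monotone spin Lagrangian. Let $K$ be the part over $N$ of a regular moment level of the fibre rotation.

The Maslov index of a disc $u$ with boundary on $K$ is that of its projection plus $2[u]\cdot(D_0+D_\infty)$, where $D_\infty$ is the positive section. So $K$ is admissible. Its Maslov 2 discs are the lifts of those of $N$, together with the two hemispheres of each fibre. Theorems B and C give
$$W_K=\widetilde W_N+y^{\beta_\infty}+f\,y^{\beta_0}.$$
Here $\widetilde W_N$ is $W_N$ with each class lifted, and $f$ is the same series as above.

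**Non-Fano polygon spaces.** Let $X=\mathrm{Gr}(2,2m)$ with $m\ge3$, acted on by its effective maximal torus. Reduce at a generic rational level close to the anticanonical one. Then $M$ is a space of nearly equilateral $2m$-gons. It is not Fano, because $\pi$ contracts copies of $\mathbb P^{m-2}$. For $m=3$ it is a small resolution of the Segre cubic.

Let $L$ be a Gelfand–Zeitlin fibre at this level, close to the monotone fibre $L_0$. Pulling $J$ back by a diffeomorphism close to the identity that takes $L_0$ to $L$ gives a tame structure (Fukaya's trick). So $L$ satisfies (P3) and has the same disc counts as $L_0$. By [NNU], there is one class $\beta_F$ with count 1 for each facet $F$ of the Gelfand–Zeitlin polytope, and all other counts vanish. The torus acts freely on $L_0$, so $L_0$, and hence $L$, is $(-K_X)$-stable.

An unstable $2\times2m$ matrix has a zero column or at least $m$ parallel columns. Null curves lie in the locus where $m$ columns are parallel. These loci have codimension at least 2, so there are no unstable divisors and no null divisors. Therefore
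$$W_K=\sum_Fy^{\bar\beta_F}.$$
This extends the pentagon computations of [KLZ] and [K1] to these non-Fano polygon spaces.
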